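\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\A{{\mathbb A}}\def\P{{\mathbb P}}\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\F{{\mathbb F}}
\def\E{\mathop{\mathbb E}}
\def\O{{\mathcal O}}\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}\def\cH{{\mathcal H}}\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}\def\AA{{\mathbf A}}
\def\e{{\rm e}}\def\Nm{{\rm Nm}}\def\Br{{\rm Br}}\def\Gal{{\rm Gal}}
\def\inv{{\rm inv}}\def\Fr{{\rm Fr}}\def\Brv{{\rm Br}_{\rm vert}}
\def\eps{\epsilon}

\begin{document}

\title{Multiple fibres, denominators and the fibration method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a pencil of varieties over a number field whose non-split fibres
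lie over rational points. We show that the fibration method still works when
one fibre is arbitrary, for example multiple, and that the denominator of the
parameter can be required to be an $m$-th power, for any $m$. There is no
restriction on the number of degenerate fibres or on the fields that split
them. For conic bundles and norm equations of this kind it follows that the
Brauer--Manin obstruction controls the approximation of Darmon points of every
weight. The proof uses neither nilsequences nor the inverse theorem for the
higher Gowers norms.
\end{abstract}

\maketitle

\section*{Introduction}

To find a rational point on a variety $X$ fibred over $\P^1$, one looks for a
parameter $t=u/v$ such that the fibre $X_t$ has points in all completions.
If the degenerate fibres lie over $e_1,\ldots,e_r$ and $\infty$, this is a
condition on the prime factors of $u-e_iv$ and of $v$. Harpaz, Skorobogatov
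and Wittenberg \cite{HSW} saw that here the theorem of Green, Tao and Ziegler
can take the place of Schinzel's Hypothesis~(H). They worked over $\Q$, with
fibres split by abelian extensions. The second restriction was removed by
Browning and Matthiesen \cite{BM} for norm equations, and by Matthiesen
\cite{Ma} and Harpaz and Wittenberg \cite[\S9]{HW} in general. Kai \cite{K1}
removed the first restriction and kept the second.

In these arguments $u$ and $v$ are both linear variables. This leaves out two
natural problems. If the fibre at infinity has no component of multiplicity
one, local solubility forces $v$ into a set of polynomially small density. The
soluble fibres of such pencils are the subject of conjectures of Browning,
Lyczak and Smeets \cite{BLS}. One may also want points that are integral with
respect to the fibre at infinity. Then $v$ is fixed, and the linear system has
infinite complexity. Between rational and integral points lie the points of
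Darmon \cite{Da}, for which $v$ is an $m$-th power. The Brauer--Manin
obstruction for such points was introduced by Mitankin, Nakahara and
Streeter \cite{MNS}.

Our main result, Theorem \ref{main}, is a fibration theorem for Darmon points
of any weight $m$, with no hypothesis on the fibre at infinity. It holds over
every number field and for arbitrary splitting fields, and it takes the Brauer
groups of the fibres into account. For a pencil with one multiple fibre it
shows that the vertical Brauer group decides whether there are everywhere
locally soluble fibres. Over $\Q$ it gives their number up to a power of the
logarithm. For rationally connected pencils it reduces the approximation of
Darmon points to Colliot-Th\'el\`ene's conjecture for the fibres. The case
$m=1$ contains the fibration theorems quoted above. We do not reach integral
points, or two multiple fibres, or non-split fibres over closed points of
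higher degree. For progress in the last direction see \cite{HWW,AW}.

The arithmetic input concerns the polynomials $u-e_iy^m$. Their prime values
over $\Q$ were counted by Tao and Ziegler \cite{TZ}, and with logarithmic
savings by Matthiesen, Ter\"av\"ainen and Wang \cite{MTW}. Linear patterns of
rational primes with Chebotarev conditions were treated by Frei, K\"onig and
Tinkov\'a \cite{FKT}. We need polynomial patterns, Chebotarev conditions and
number fields at once, but we do not need primes. We use products of a small
prime and a large one, and bound their Gowers norms directly. Separating a
small prime factor is an idea familiar from the criterion of Daboussi and
K\'atai \cite{Ka}. We combine it with the degree lowering of Peluse and
Prendiville \cite{PP}, the link being Lemmas \ref{cube} and \ref{major}. The
passage from Gowers norms to polynomial patterns rests on the work of Kravitz,
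Kuca and Leng \cite{KKL}.

Section \ref{one} contains the estimates for Gowers norms. In Section
\ref{two} we derive from them a substitute for Hypothesis~(H). The main
theorem is proved in Section \ref{three}, and Section \ref{four} applies it to
explicit equations.

\section{Uniformity of convolutions in number fields}\label{one}

\subsection{Notation}
Let $k$ be a number field of degree $n$ with ring of integers $\O$. We identify
$\O$ with $\Z^n$ by a basis $\omega_1=1,\omega_2,\ldots,\omega_n$. Let $|x|$ be
the largest absolute value of a conjugate of $x$, let
$[N]=\{x\in\O:|x|\le N\}$, and let $\Nm$ be the absolute norm. We say that
$a\in\O$ has {\em size} $A$ if all its conjugates have absolute value between
$A/2$ and $2A$. We write $\e(x)=\exp(2\pi ix)$, $\E$ for an average and $\cC$
for complex conjugation.

In this section $0<\delta<1/2$. The letter $C$ denotes constants that depend
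only on $k$ and on the fixed data, including the constants in the hypotheses.
It may change at each occurrence. A sum is {\em large} if its absolute value is
at least $\delta^C$ times its trivial bound, and {\em many} means a proportion
at least $\delta^C$. A frequency $\xi\in(\R/\Z)^n$ is {\em major at scale} $N$
if $\|q\xi\|\le\delta^{-C}/N$ for some integer $1\le q\le\delta^{-C}$.

A {\em function at scale} $N$ is a function on $\O$ bounded by $C$ and
supported in $[CN]$. Put $\Delta_hf(x)=f(x)\overline{f(x+h)}$, and
$\Delta_h=\Delta_{h_1}\cdots\Delta_{h_s}$ for $h\in\O^s$. The Gowers norms of a
function at scale $N$ are given by
$$\|f\|_s^{2^s}=N^{-n(s+1)}\sum_{x\in\O,\ h\in\O^s}\Delta_hf(x).$$
If $\|f\|_2$ is large, then $f$ has a large Fourier coefficient.

A {\em cylinder function} of $u=(u_1,\ldots,u_j)$ is a product of functions
bounded by~$1$, each independent of at least one $u_i$. If $b$ is a cylinder
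function and the $u_i$ run through finite sets, then $j$ applications of the
Cauchy--Schwarz inequality give
\begin{equation}\label{box}
\Big|\E_u g(u)b(u)\Big|^{2^j}\le
\E_{u^0,u^1}\prod_{\eps\in\{0,1\}^j}\cC^{|\eps|}g(u^\eps),
\qquad u^\eps=(u_1^{\eps_1},\ldots,u_j^{\eps_j}).
\end{equation}
Let $g$ be a function at scale $N$, and if $j\ge2$ let $b$ be supported in
$[CN]^j$. Applying (\ref{box}) in $\O/q\O$ for a suitable integer $q\asymp N$,
we obtain
\begin{equation}\label{box2}
\sum_{u\in\O^j}g(u_1+\cdots+u_j)b(u)\ll N^{nj}\|g\|_j.
\end{equation}

\subsection{Convolutions with a small factor}

\begin{prop}\label{conv}
For $s\ge2$ there is a constant $C_0$ with the following property. Let
$\delta^{-C_0}\le A\le N^{1/C_0}$ and $M=N/A$. Let $\cA\subset\O$ be a set of
pairwise coprime elements of size $A$, and let $\beta$ be a function at scale
$M$. Suppose that
$$f(x)=\sum_{a\in\cA,\ a\mid x}\beta(x/a)$$
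is bounded by $1$ and that $\|f\|_s\ge\delta$. Then
$\sum_y\beta(y)\e(\psi\cdot y)$ is large for some $\psi$ that is major at
scale $M$.
\end{prop}

We keep this notation until the end of the proof, and take $C_0$ as large as
is needed. The dual function
$$F(x)=N^{-ns}\sum_{h\in\O^s}\ \prod_{\eps\in\{0,1\}^s,\ \eps\ne0}
\cC^{|\eps|}f(x+\eps\cdot h)$$
is a function at scale $N$. Put $x=x_1+\cdots+x_s$ and replace $h_i$ by
$h_i-x_i$. A factor with $\eps_i=1$ then no longer depends on $x_i$. Hence
\begin{itemize}
\item[$(*)$] on $[CN]^s$ the function $F(x_1+\cdots+x_s)$ is a linear
combination of cylinder functions, with coefficients whose absolute values
have sum $O(1)$.
\end{itemize}
In the next two lemmas $\Phi(a,x)$ is a non-empty product of at most $2^s$
factors of the form $F(x+a\sigma)$ or $\overline{F(x+a\sigma)}$, with various
$\sigma\in[CM]$.

\begin{lemma}\label{cube}
For $a\in\cA$ let $w_a$ be a function on $\O$ with
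$w_a(x)\ll1+A^n1_{a\mid x}$. Suppose that
$$\Big|\sum_{a\in\cA}\sum_xw_a(x)\Phi(a,x)\Big|\ge\delta^CA^nN^n.$$
Then for many $(a,b_1,\ldots,b_{s-1})\in[CA]^s$ the elements
$a_\eps=a+\eps\cdot b$, $\eps\in\{0,1\}^{s-1}$, are distinct members of $\cA$,
and there are $c_\eps\in\O$ such that
$$\Big|\E_{x\in[CN]}\prod_\eps\cC^{|\eps|}w_{a_\eps}(x+c_\eps)\Big|\ge\delta^C.$$
\end{lemma}

{\em Proof.} Put $w(a,x)=w_a(x)$ for $a\in\cA$, and $w(a,x)=0$ otherwise. Let
$u_i=(a_i,x_i)$ run through $[A]\times[N]$ for $i<s$. Let $u_s$ run through a
box $[CA]\times[CN]$ so big that $u_1+\cdots+u_s$ covers the support of $w\Phi$
for every $u_1,\ldots,u_{s-1}$. Apply $(*)$ to each factor of $\Phi$, with
$x_i+a_i\sigma$ in place of $x_i$. A product of cylinder functions is a
cylinder function, so for some cylinder function $b$ we have
$$\big|\E\, w(u_1+\cdots+u_s)b(u)\big|\ge\delta^C.$$

The weight $w$ is sparse, and degenerate cubes could dominate the right hand
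side of (\ref{box}). We therefore remove them after each use of the
Cauchy--Schwarz inequality. For $0\le j\le s-1$ put
$$W_j=\prod_{\eps\in\{0,1\}^j}\cC^{|\eps|}
w(u_1^{\eps_1}+\cdots+u_j^{\eps_j}+u_{j+1}+\cdots+u_s).$$
Let $I_j$ be $1$ if the $2^j$ sums $a_1^{\eps_1}+\cdots+a_j^{\eps_j}$ are
distinct, and $0$ otherwise. Let $T_j$ be the supremum of $|\E\, I_jW_jb|$,
where $b$ is a product of functions bounded by $1$, each independent of one of
$u_{j+1},\ldots,u_s$. Thus $T_0\ge\delta^C$. Since the elements of $\cA$ are
pairwise coprime, the Chinese remainder theorem gives
\begin{equation}\label{crt}
\E_{x_{j+1}}I_j|W_j|\ll1
\end{equation}
for all values of the other variables. For $j\le s-2$, the Cauchy--Schwarz
inequality that duplicates $u_{j+1}$ gives
$$T_j^2\le T_{j+1}+\E\, I_j(1-I_{j+1})|W_{j+1}|.$$
In the last term average first over $x_{j+1}^0$ and $x_{j+1}^1$, using
(\ref{crt}) for each. The event $I_{j+1}=0$ does not involve these variables
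and has probability $O(A^{-n})$. Hence $T_j^2\le T_{j+1}+O(A^{-n})$, and so
$$\delta^C\le T_{s-1}\le\E\, I_{s-1}\big|\E_{x_s}W_{s-1}\big|.$$
By (\ref{crt}) the inner average is bounded, so it is at least $\delta^C$ for
many values of the other variables. Take $b_i=a_i^1-a_i^0$ and
$a=a_1^0+\cdots+a_{s-1}^0+a_s$. $\Box$

\begin{lemma}\label{major}
{\rm (i)} If $\sum_{a\in\cA}\sum_y\Phi(a,ay)\e(\psi\cdot y)$ has absolute value
at least $\delta^CN^n$, then $\psi$ is major at scale $M$.

{\rm (ii)} If $\cA'\subset\cA$ and
$\sum_{a\in\cA'}\sum_{x:\,a\mid x}F(x)\e(\xi\cdot x)$ has absolute value at
least $\delta^CN^n$, then $\sum_xF(x)\e(\xi\cdot x)$ is large.
\end{lemma}

{\em Proof.} (i) Apply Lemma \ref{cube} to
$w_a(x)=A^n1_{a\mid x}\,\e(\psi\cdot(x/a))$. Put $D=2^{s-1}$ and
$$P=\prod_\eps a_\eps,\qquad R=P\sum_\eps\frac{(-1)^{|\eps|}}{a_\eps}.$$
Then $R$ is a form of degree $D-1$ in $a,b_1,\ldots,b_{s-1}$ with coefficients
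in $\Z$. It is not zero, because the terms of the sum have different poles. The
conditions $a_\eps\mid x+c_\eps$ amount to $x=x_0+Py$, where $y$ runs through
the points of $\O$ in a convex set of diameter $O(N/A^D)$. The sum of
$\e(\psi\cdot(Ry))$ over this set is large. Summing along lines, we find that
for many $(a,b)$
\begin{equation}\label{rec}
\|\psi\cdot(R\omega_l)\|\le\delta^{-C}A^D/N,\qquad l=1,\ldots,n.
\end{equation}

We use the following form of Vinogradov's lemma \cite[Lemma 4.5]{GT}. Let $g$
be a real polynomial of degree at most $d$, whose coefficient in degree $d$ is
$\alpha$. Suppose that $\|g(\tau)\|\le\eta$ for many integers $|\tau|\le CA$,
with $\eta$ less than a sufficiently high power of $\delta$. Then
$\|q\alpha\|\le\delta^{-C}\eta A^{-d}$ for some $1\le q\le\delta^{-C}$.

Fix all the coordinates of $a,b_1,\ldots,b_{s-1}$ except the coordinates
$\tau_0,\ldots,\tau_{s-1}$ along $\omega_1=1$, in such a way that (\ref{rec})
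holds for many $\tau$. As a polynomial in $\tau$, the form $R$ has only been
translated. Its lexicographically leading term therefore still has degree
$D-1$ and a fixed non-zero coefficient in $\Z$. Apply the lemma to $\tau_0$,
then to $\tau_1$ in the leading coefficient, and so on, each time fixing $q$ by
the pigeonhole principle. We obtain
$\|q\,\psi\cdot\omega_l\|\le\delta^{-C}A/N$ with $1\le q\le\delta^{-C}$. This
holds for each $l$, which proves (i).

(ii) Put $w_a(x)=A^n(1_{a\mid x}-\Nm(a)^{-1})\e(\xi\cdot x)$ and $\Phi=F$. In
the product of Lemma \ref{cube} the exponentials multiply to a constant. The
other factors are periodic with mean zero and pairwise coprime moduli. The
average is thus $O(A^C/N)$, so the hypothesis of the lemma must fail. We may
therefore replace $1_{a\mid x}$ by $\Nm(a)^{-1}$ in the given sum. Since
$\sum_a\Nm(a)^{-1}\ll1$, this proves (ii). $\Box$

\medskip

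{\em Proof of Proposition \ref{conv}.}
{\em Step} 1. The function $G(y)=A^{-n}\sum_{a\in\cA}F(ay)$ is at scale $M$, and
$$N^n\|f\|_s^{2^s}=\sum_xf(x)F(x)=A^n\sum_y\beta(y)G(y).$$
Hence $\sum_y|G(y)|^2$ is large, and so is $\sum_y\overline{G(y)}F(ay)$ for some
$a\in\cA$. Write $y=y_1+\cdots+y_s$, averaging over
$y_1,\ldots,y_{s-1}\in[M]$. Then $(*)$ and (\ref{box2}) show that $\|G\|_s$ is
large.

{\em Step} 2. We show that if $\|G\|_{j+2}$ is large, where $1\le j\le s-2$,
then so is $\|G\|_{j+1}$. There is a set $\cH$ of many $h\in[CM]^j$, with
frequencies $\phi(h)$, such that
\begin{equation}\label{freq}
\sum_y\Delta_hG(y)\,\e(\phi(h)\cdot y)\quad\text{is large for each }h\in\cH.
\end{equation}
Put $\phi(h)=0$ for $h\notin\cH$. Multiply these sums by numbers $c(h)$ of
modulus $1$ to make them positive, and add them up. Expand the factor
$G(y+h_1+\cdots+h_j)$ as a sum over $a$. For fixed $y$, the other factors of
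$\Delta_hG(y)$ form a bounded multiple of a cylinder function of $h$. For each
$(a,y)$ apply (\ref{box}) to
$$g(h)=1_\cH(h)\,c(h)\,\e(\phi(h)\cdot y)\,\cC^jF\big(a(y+h_1+\cdots+h_j)\big).$$
Now sum over $a$ and $y$ by H\"older's inequality, extending the sum to all
$y\in\O$ by positivity. We find many pairs $(h^0,h^1)$, with all $h^\eps$ in
$\cH$, for which the hypothesis of Lemma \ref{major}~(i) holds with
$$\Phi(a,x)=\prod_\eps\cC^{j+|\eps|}
F\big(x+a(h_1^{\eps_1}+\cdots+h_j^{\eps_j})\big),\qquad
\psi=\sum_\eps(-1)^{|\eps|}\phi(h^\eps).$$
So these frequencies $\psi$ are major at scale $M$. Fixing a suitable $h^1$, we
get
$$\phi(h)=\psi(h)+\phi_1(h)+\cdots+\phi_j(h)$$
for many $h\in\cH$, where $\psi(h)$ is major and $\phi_i$ is independent of
$h_i$. The major frequencies are covered by $\delta^{-C}$ balls so small that
moving $\phi(h)$ within such a ball preserves (\ref{freq}). Thus we may take
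$\psi(h)$ to be constant and absorb it in $\phi_1$. Squaring (\ref{freq}) and
summing over all $h$, we see that
$$\sum_{l\in\O}\sum_{y,h}\Delta_h\Delta_lG(y)\prod_{i=1}^j\e(-\phi_i(h)\cdot l)$$
is large. By (\ref{box2}), $\|\Delta_lG\|_j$ is large for many $l$. Hence
$\|G\|_{j+1}$ is large.

{\em Step} 3. By Steps 1 and 2 the norm $\|G\|_2$ is large, so
$$\Big|\sum_{a\in\cA}\sum_yF(ay)\e(\psi\cdot y)\Big|\ge\delta^CN^n$$
for some $\psi$. By Lemma \ref{major}~(i) we have $\psi=p/q+\theta$ with
$p\in\Z^n$, $q\le\delta^{-C}$ and $|\theta|\le\delta^{-C}/M$. Discard the
$O(\log 2q)$ elements of $\cA$ that are not coprime to $q$. Divide the others
into $\delta^{-C}$ classes, according to the residue of $a$ modulo $q$ and the
approximate value of $a/A$. Let $a_0$ belong to a class, and let
$a^*a_0\equiv1\bmod q$. Define $\xi$ by
$$\xi\cdot x=p\cdot(a^*x)/q+\theta\cdot(x/a_0).$$
Then $\xi$ is major at scale $N$. If $a$ is in the class of $a_0$ and
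$x=ay\in[CN]$, then
$$\e(\psi\cdot y)=\e(\xi\cdot x)+O(\delta^{-C}|a-a_0|/A).$$
If the division is fine enough, the total error is negligible, and one class
satisfies the hypothesis of Lemma \ref{major}~(ii). Hence
$\sum_xF(x)\e(\xi\cdot x)$ is large for some $\xi$ that is major at scale $N$.

{\em Step} 4. If $s=2$, the last sum has absolute value
$N^{-2n}|\sum_xf(x)\e(-\xi\cdot x)|^3$. Hence
$\sum_y\beta(y)\e(-\xi\cdot(ay))$ is large for some $a\in\cA$. The frequency
$y\mapsto-\xi\cdot(ay)$ is major at scale $M$, and we are done.

Let $s\ge3$. For $j\ge2$ put
$$\Lambda_j(g)=N^{-n(j+1)}\sum_{x\in\O,\ h\in\O^j}\ \prod_{\eps\ne0}
\cC^{|\eps|}g(x+\eps\cdot h).$$
In $\sum_xF(x)\e(\xi\cdot x)$ fix $h_1,\ldots,h_{s-1}$ and bound the sum over
$x+h_s$ trivially. The Cauchy--Schwarz inequality then gives
$$\Big|N^{-n}\sum_xF(x)\e(\xi\cdot x)\Big|^2\ll
N^{-n}\sum_{l}|\Lambda_{s-1}(\Delta_lf)|.$$
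In the same way $|\Lambda_j(g)|^2\ll N^{-n}\sum_l|\Lambda_{j-1}(\Delta_lg)|$
for $j\ge3$, while $|\Lambda_2(g)|=\|g\|_1^3$. So $\|\Delta_lf\|_1$ is large
for many $l\in[CN]^{s-2}$, which means that $\|f\|_{s-1}$ is large. Induction
on $s$ completes the proof. $\Box$

\subsection{Polynomial patterns}
For finite multisets $E_1,\ldots,E_j$ in $\O$ put
$$\square(f;E_1,\ldots,E_j)=
\E_{h,h'\in E_1\times\cdots\times E_j}\sum_x\Delta_{h-h'}f(x)\ \ge0.$$
Part (i) of the next statement is a special case of \cite[Thm.~1.6]{KKL}.
Part (ii) is the iterated form of the general concatenation theorem in
\cite[\S6]{KKL}.

\begin{theorem}[Kravitz, Kuca, Leng]\label{kkl}
Fix $j,m\ge1$. All functions below are at scale $N$.

{\rm (i)} Let $K\ge\delta^{-C}$ be an integer, and let
$\gamma_0,\ldots,\gamma_j\in[CN/K^m]$ be distinct. If
$$\Big|\sum_x\E_{1\le z\le K}\prod_{i=0}^jf_i(x+\gamma_iz^m)\Big|\ge\delta N^n,$$
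then $\square(f_0;\ldots)\ge\delta^CN^n$, where the list consists of a bounded
number of copies of each progression
$\{(\gamma_0-\gamma_i)z:z\in\Z,\ |z|\le K^m\}$, $1\le i\le j$.

{\rm (ii)} Let $E_{i,\eta}$ be finite multisets indexed by $1\le i\le j$ and by
$\eta$ in a finite set. If
$\E_\eta\square(f;E_{1,\eta},\ldots,E_{j,\eta})\ge\delta N^n$, then for some
bounded $t$
$$\E_{\eta_1,\ldots,\eta_t}\square(f;\ldots)\ge\delta^CN^n.$$
Here the list has bounded length, and each of its members is a sum of at least
$n$ multisets $E_{i,\eta_l}$ with pairwise different indices $l$.
\end{theorem}

\begin{prop}\label{neumann}
Let $m\ge2$ and let $c_1,\ldots,c_r\in\O$ be distinct. There are $s$ and $C_1$
with the following property. Let $H,K\ge\delta^{-C_1}$, with $K$ an integer,
and put $N=(HK)^m$. Let $\cE\subset\O$ consist of at least $H^{n-1/2}$ elements
of size $H$. Let $f_1,\ldots,f_r$ be functions at scale $N$, and let
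$w_{\eta,z}$ be functions on $\O/\eta z\O$ bounded by $1$. If
$$\E_{\eta\in\cE}\ \E_{1\le z\le K}\Big|\sum_{u\in\O}w_{\eta,z}(u)
\prod_{i=1}^rf_i(u-c_i\eta^mz^m)\Big|\ge\delta N^n,$$
then $\|f_i\|_s\ge H^{-C}$ for every $i$.
\end{prop}

{\em Proof.} Let $J$ be an integer with $J\asymp\delta^{-2}$ and $J\delta^2$
sufficiently large. For $1\le j\le J$ the shift $u\mapsto u+j\eta z^m$
preserves $w_{\eta,z}$, and its length is $O(N)$ because $m\ge2$. Average over
these shifts and apply the Cauchy--Schwarz inequality in $(\eta,z,u)$. This
removes the weights and the absolute value. The diagonal terms are negligible,
so for some $j\ne j'$ and many $\eta\in\cE$ the sum
$$\sum_u\E_z\prod_{i=1}^rf_i\big(u+(j\eta-c_i\eta^m)z^m\big)\,
\overline{f_i\big(u+(j'\eta-c_i\eta^m)z^m\big)}$$
is large. The differences of the $2r$ coefficients of $z^m$ have the form
$$\gamma(\eta)=(c_i-c_{i'})\eta^m+d\eta,$$
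where $d\in\Z$, $|d|<J$, and $d\ne0$ if $i=i'$. They do not vanish, since $H$
is much larger than $J$. Apply the two parts of Theorem \ref{kkl} in turn, with
$f_i$ in the role of $f_0$.

The $m$-th powers span $k$ over $\Q$. So for any non-zero linear form
$\lambda:k\to\Q$, the function $\lambda(\gamma(\eta))$ is a non-zero polynomial
of degree at most $m$ in the coordinates of $\eta$. It vanishes on a proportion
$O(H^{-1/2})$ of $\cE$. Hence for all but a proportion $O(H^{-1/2})$ of
$(\eta_1,\ldots,\eta_t)$, each sum of progressions in Theorem \ref{kkl}~(ii)
involves $n$ linearly independent directions. Choose such a tuple with
$\square(f_i;\ldots)\ge\delta^CN^n$. Each multiset in the list lies in $[CN]$
and takes any value with probability $O(K^{-mn})=O(H^{mn}N^{-n})$. If the list
has length $s-1$, it follows that
$$\delta^CN^n\le H^CN^{-n(s-1)}\sum_{h\in[CN]^{s-1}}
\Big|\sum_x\Delta_hf_i(x)\Big|\le H^CN^n\|f_i\|_s^{2^{s-1}}.\qquad\Box$$

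\section{A substitute for Hypothesis (H)}\label{two}

Let $L/k$ be a finite Galois extension, with norm map $N_{L/k}$. Let $S$ be a
finite set of places of $k$ containing the archimedean ones, and let $S_f$ be
its finite part. We write $\O_S$ and $\O_{L,S}$ for the rings of $S$-integers.
We need the prime number theorem of Mitsui \cite{Mi} in the following form.
(For fractional ideals and convex regions see \cite{K2}; the exceptional zero
is removed by Siegel's theorem, and Lipschitz weights are obtained by cutting
into small boxes.)

\begin{theorem}[Mitsui]\label{mitsui}
Let $\Omega$ be a coset of a compact open subgroup of
$\prod_{v\in S_f}(L\otimes k_v)^*$, and give
$\hat\Omega=\Omega\times\prod_{v\notin S}(\O_L\otimes\O_v)^*$ its Haar
probability measure. There is $\kappa>0$ such that for every $c>0$
$$\sum_\lambda\log\Nm(\lambda\O_{L,S})\,\rho(\lambda/T)\,\vartheta(\lambda)
=T^{[L:\Q]}\Big(\kappa\int\rho\int_{\hat\Omega}\vartheta+O((\log T)^{-c})\Big).$$
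The sum is over the prime elements $\lambda$ of $\O_{L,S}$ that lie in
$\Omega$. The estimate is uniform in functions $\rho$ on $L\otimes\R$ supported
in a fixed compact set, with Lipschitz norm at most $(\log T)^c$, and in
functions $\vartheta$ bounded by $1$ for which there is an integer
$q\le(\log T)^c$ such that $\vartheta(\lambda)=\vartheta(\lambda')$ whenever
$\lambda'/\lambda\equiv1\bmod q$.
\end{theorem}

The next theorem plays the part of \cite[Prop.~2.1]{HSW}. Its conclusions (1)
and (2) are those of \cite[Conj.~9.1]{HW} for linear polynomials. For integral
points one would want $\tau$ to have no denominator outside $S$, as
Hypothesis~(H) provides in the abelian case at the price of one place of
approximation. Conclusion (3) is our replacement for this.

\begin{theorem}\label{arith}
Let $e_1,\ldots,e_r\in k$ be distinct, $r\ge1$, and let $m\ge2$. Assume that
$e_i\in\O_S$, that $\O_{L,S}$ is principal, and that $S$ contains the places
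that ramify in $L$, divide $m$, or have norm at most $r$. For $v\in S$ let
$\tau_v\in k_v\setminus\{e_1,\ldots,e_r\}$ be such that
\begin{equation}\label{recip}
\sum_{v\in S}\inv_v(\chi,\tau_v-e_i)=0
\end{equation}
for every $i$ and every character $\chi:\Gal(L/k)\to\Q/\Z$. Then there is
$\tau\in k$ such that
\begin{enumerate}
\item $\tau$ is arbitrarily close to $\tau_v$ for $v\in S$;
\item if $v\notin S$ and $v(\tau-e_i)>0$ for some $i$, then $v$ splits
completely in $L$;
\item if $v\notin S$ and $v(\tau)<0$, then $v$ splits completely in $L$ and
$\tau\in k_v^{*m}$.
\end{enumerate}
If $k=\Q$, then for fixed neighbourhoods in {\rm (1)} there are at least
$T^{1+1/m}(\log T)^{-C}$ such $\tau$ of height at most $T$, for all large $T$.
\end{theorem}

{\em Proof.} {\em Step} 1. Choose $d\in\O\cap\O_S^*$ such that $c_i=de_i\in\O$
and $d\tau_v\in\O_v$ for $v\in S_f$. By (\ref{recip}) and class field theory,
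the id\`ele equal to $\tau_v-e_i$ on $S$ and to $1$ elsewhere is the product of
an element of $k^*$ and the norm of an id\`ele of $L$. As $\O_{L,S}$ is
principal, the latter id\`ele can be taken to be a unit outside $S$. Thus there
are $b_i\in\O_S^*$ and $\lambda_{i,v}\in(L\otimes k_v)^*$ with
$$d\tau_v-c_i=b_iN_{L/k}(\lambda_{i,v}),\qquad v\in S.$$
We look for $\tau=u/(dy^m)$ with $u,y\in\O$, so that
$\tau-e_i=(u-c_iy^m)/(dy^m)$.

Let $\Omega_i$ be the coset of $(\lambda_{i,v})_{v\in S_f}$ under a small
compact open subgroup. Then $V_i=b_iN_{L/k}(\Omega_i)$ is a compact open coset
contained in $\prod_{v\in S_f}\O_v$. Let $\tilde\rho_i\ge0$ be a smooth
function on $(L\otimes\R)^*$ with small compact support, positive at
$(\lambda_{i,v})_{v\mid\infty}$. The map $b_iN_{L/k}$ is a submersion, so it
sends the measure $\tilde\rho_i\,d\lambda$ to $\rho_i\,dx$, where $\rho_i$ is
smooth and positive at $(d\tau_v-c_i)_{v\mid\infty}$.

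Let $\cP(T)$ be the set of prime elements $a\in\O$ that split completely in
$L$, are close to $1$ at the places of $S_f$, and have $a/T$ close to $1$ at
the archimedean places. The degree of closeness is fixed, and is sufficiently
high in terms of the $V_i$ and $\rho_i$. The elements of $\cP(T)$ are pairwise
coprime, since $\O$ is discrete in $k\otimes\R$. Taking norms in Theorem
\ref{mitsui} gives $|\cP(T)|\gg T^n/\log T$. Here and below we use two simple
facts. The primes of $L$ of degree greater than $1$ over $k$ are negligible. An
element of $k$ is the norm of only $O(1)$ of the prime elements being counted,
because a compact subset of $(L\otimes\R)^*$ contains finitely many units.

Let $K$ tend to infinity, let $C_2$ be a constant to be chosen, and put
$$H=(\log K)^{C_2},\quad N=(HK)^m,\quad A=\exp\big((\log N)^{1/2}\big),\quad
M=N/A.$$
Let $\cA=\cP(A)$ and $\cE=\cP(H)$. Call $z\le K$ {\em admissible} if it is a
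rational prime that splits completely in $L$, is close to $1$ at the places of
$S_f$, and has $z/K$ close to $1$. By Chebotarev's theorem there are
$\gg K/\log K$ admissible $z$. We take $y=\eta z$ with $\eta\in\cE$ and $z$
admissible.

{\em Step} 2. For $x\in\O$ put
$$\beta_i(x)=\sum_\lambda\log\Nm(\lambda\O_{L,S})\,
\tilde\rho_i\big(\lambda/M^{1/[L:k]}\big).$$
The sum is over the prime elements $\lambda\in\Omega_i$ of $\O_{L,S}$, of
degree $1$ over $k$, such that $b_iN_{L/k}(\lambda)=x$. If $\beta_i(x)\ne0$,
then $x\O_S$ is a prime that splits completely in $L$.

We compare $\beta_i$ with a sieve model. Call $v\notin S$ {\em small} if
$\Nm(v)\le\exp((\log N)^{1/4})$. Let $\nu(x)=0$ if a small place divides $x$,
and $\nu(x)=\prod_{v\text{ small}}(1-\Nm(v)^{-1})^{-1}$ otherwise. Put
$$\beta_i^\sharp(x)=\kappa_i\,\rho_i(x/M)\,1_{V_i}(x)\,\nu(x).$$
We claim that for a suitable constant $\kappa_i>0$ and every $c>0$
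\begin{equation}\label{sw}
\sum_x(\beta_i-\beta_i^\sharp)(x)\,\e(\psi\cdot x)\ll_c M^n(\log N)^{-c}
\end{equation}
whenever $\|q\psi\|\le(\log N)^c/M$ for some $q\le(\log N)^c$. Indeed, write
$\e(\psi\cdot x)=\vartheta(x)g(x/M)$, where $\vartheta$ has period $q$ and $g$
has Lipschitz norm $O((\log N)^c)$. By the fundamental lemma of the sieve
\cite[\S6.5]{FI}, the sum with $\beta_i^\sharp$ is, within the stated error, a
constant multiple of
$$M^n\int\rho_ig\ \int_{V_i\times\prod_{v\notin S}\O_v^*}\vartheta.$$
Since $L/k$ is unramified outside $S$, the map $b_iN_{L/k}$ sends
$\hat\Omega_i$ onto $V_i\times\prod_{v\notin S}\O_v^*$ and preserves Haar
probability measures. So Theorem \ref{mitsui} gives the same expression for the
sum with $\beta_i$. This determines $\kappa_i$ and proves (\ref{sw}).

Define
$$f_i(x)=\sum_{a\in\cA,\ a\mid x}\beta_i(x/a),\qquad
f_i^\sharp(x)=\sum_{a\in\cA,\ a\mid x}\beta_i^\sharp(x/a).$$
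A non-zero $x\in[CN]$ has $O(\log N)$ divisors in $\cA$, so both functions are
$O((\log N)^2)$. Apply Proposition \ref{conv} to
$(\log N)^{-3}(\beta_i-\beta_i^\sharp)$, with $\delta$ a negative power of
$\log N$. In view of (\ref{sw}) we get, for all $s\ge2$ and $c>0$,
\begin{equation}\label{unif}
\|f_i-f_i^\sharp\|_s\ll_{s,c}(\log N)^{-c}.
\end{equation}

{\em Step} 3. Let $w_y(u)=1$ if $u/d$ is the $m$-th power of a unit modulo $y$,
and $w_y(u)=0$ otherwise. The element $y$ is squarefree and has $n+1$ prime
ideal factors, so $w_y$ has mean $\gg1$. Put
$$\Sigma(y)=\sum_{u\in\O}w_y(u)\prod_{i=1}^rf_i(u-c_iy^m),$$
and define $\Sigma^\sharp(y)$ in the same way from the $f_i^\sharp$.

All the terms of $\Sigma^\sharp(y)$ are non-negative. Keep those coming from
distinct $a_1,\ldots,a_r\in\cA$, with $u$ close to $d\tau_v$ for $v\in S_f$ and
$u/N$ close to $d\tau_v$ for $v\mid\infty$. For these terms the factors
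$1_{V_i}$ equal $1$ and the factors $\rho_i$ are $\gg1$. Fix the $a_i$ and a
class of $u$ modulo $y$ with $w_y(u)=1$. The conditions at $S_f$ and the
congruences $u\equiv c_iy^m\bmod a_i$ then confine $u$ to one class modulo an
ideal of norm $\asymp\Nm(ya_1\cdots a_r)\le N^{2n/3}$. Each small place $v$
excludes at most $r<\Nm(v)$ classes of $u$ modulo $v$, and the place $\eta$
excludes none. By the fundamental lemma the sum over this class is
$\gg N^n/\Nm(ya_1\cdots a_r)$. Summing over the classes and the $a_i$ gives
\begin{equation}\label{lower}
\Sigma^\sharp(y)\gg N^n(\log N)^{-r}.
\end{equation}

The difference $\Sigma(y)-\Sigma^\sharp(y)$ is a sum of $r$ expressions of the
same shape, each with one factor $f_i-f_i^\sharp$. Divide all the functions by
$(\log N)^2$. Apply Proposition \ref{neumann} with $\delta=(\log N)^{-3r-2}$,
taking $w_{\eta,z}=w_{\eta z}$ for admissible $z$ and $w_{\eta,z}=0$ otherwise.
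We choose $C_2$ so that $H\ge\delta^{-C_1}$. The conclusion of the proposition
contradicts (\ref{unif}), so its hypothesis fails. It follows that the mean of
$|\Sigma(y)-\Sigma^\sharp(y)|$ over our elements $y$ is
$O(N^n(\log N)^{-r-1})$. By (\ref{lower}) we have
$\Sigma(y)\gg N^n(\log N)^{-r}$ for at least half of them.

Let $(u,y)$ give a non-zero term of $\Sigma(y)$, and put $\tau=u/(dy^m)$. Then
$u-c_iy^m=a_ib_iN_{L/k}(\lambda_i)$, with $a_i\in\cA$ and $\lambda_i$ as in
Step 2. This gives (2). It also gives (1), provided the cosets and supports in
Step 1 were small enough. If $v\notin S$ and $v(\tau)<0$, then $v$ divides $y$,
and (3) follows from $w_y(u)=1$ by Hensel's lemma.

Finally, let $k=\Q$. We have found at least $N^{1+1/m}(\log N)^{-C}$ coprime
pairs $(u,y)$. They give distinct values of $\tau$, of height $O(N)$. The ratio
of consecutive values of $N$ is bounded, so the last assertion follows. $\Box$

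\section{Pencils with one arbitrary fibre}\label{three}

\subsection{The main theorem}
Let $X$ be a smooth, geometrically integral variety over $k$, and let
$\pi:X\to\P^1$ be a surjective morphism with geometrically integral generic
fibre. A fibre is {\em split} if it contains a geometrically integral open
subscheme. Let $t$ be the coordinate on $\A^1\subset\P^1$, and put
$X^0=\pi^{-1}(\A^1)$.

Fix a finite set of places $S_0$ containing the archimedean ones, a separated
model $\cX\to\P^1_{\O_{S_0}}$ of finite type, and an integer $m\ge1$. Put
$D_v=X^0(k_v)$ for $v\in S_0$, and for $v\notin S_0$ put
$$D_v=\{x\in\cX(\O_v)\cap X^0(k_v)\ :\ v(t(x))\ge0\ \text{ or }\ m\mid v(t(x))\}.$$
These sets are open. A rational point that lies in every $D_v$ is a {\em Darmon
point of weight} $m$. Let $\Br_m(X)$ be the group of classes in $\Br(X^0)$ that
vanish on $D_v$ for almost all $v$. The Brauer--Manin pairing with such a class
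is continuous on $\prod_vD_v$, for the product topology, and it vanishes on
Darmon points.

We shall use a theorem of Harari (\cite[Thm.~2.1.1]{Ha}, see also
\cite[\S13.4]{CTS}): a Brauer class on a dense open subset of a smooth variety
which does not extend to the whole variety takes a non-zero value on an
$\O_v$-point of the model, for infinitely many $v$. It shows in particular that
$\Br_1(X)=\Br(X)$.

\begin{theorem}\label{main}
Assume that
\smallskip

{\rm (a)} the fibre over each closed point of degree greater than $1$ is split;
\smallskip

{\rm (b)} the fibre over each point of $\A^1(k)$ has an irreducible component
of multiplicity one.
\smallskip

\noindent Let $U\subset\A^1$ be a dense open set, let
$B\subset\Br(\pi^{-1}(U))$ be a finite subgroup, and let $\cH\subset U(k)$ be a
Hilbert subset. Let $(x_v)\in\prod_vD_v$ be orthogonal to
$$\big(B+\pi^*\Br(k(t))\big)\cap\Br_m(X).$$
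Then there are $\tau\in\cH$ and an adelic point of $X_\tau$ that is orthogonal
to $B$, lies in $\prod_vD_v$, and is arbitrarily close to $(x_v)$.
\end{theorem}

{\em Proof.} The treatment of $B$ along the split fibres is Harari's, as
arranged in the proof of \cite[Thm.~9.17]{HW}. Shrinking $U$, we assume that
$\pi$ is smooth with geometrically integral fibres over $U$. Write
$X_U=\pi^{-1}(U)$. The set $\A^1\setminus U$ consists of rational points
$e_1,\ldots,e_r$, where we may assume $r\ge1$, and of closed points $P$ of
degree greater than $1$. Let $\theta_P\in k(P)$ be the value of $t$ at $P$.

{\em Step} 1. For each $e\in\{e_1,\ldots,e_r,\infty\}$ choose a curve in
$X_{\bar k}$ that dominates $\P^1$ and passes through a point of the fibre over
$e$. For $e\ne\infty$ we use (b) to make it \'etale over $\P^1$ at that point.
Normalise and shrink the curve, and for $e=\infty$ extract a root of a unit. We
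get a smooth curve $\Gamma_e$, a morphism $\gamma_e:\Gamma_e\to X_{\bar k}$,
and an \'etale function $\sigma:\Gamma_e\to\A^1$ with a single zero $o$, such
that
$$t\circ\gamma_{e_i}=e_i+\sigma,\qquad t\circ\gamma_\infty=\sigma^{-m_0}$$
for some $m_0\ge1$, and $\gamma_e(\Gamma_e\setminus o)\subset X_U$. By Tsen's
theorem $\gamma_e^*B=0$ in $\Br(\Gamma_e\setminus o)$. Let $L/k$ be a finite
Galois extension over which these objects are defined and this vanishing holds.

For each $P$ use (a) to choose a smooth, geometrically integral open subscheme
$Y_P\subset X_P$ on which the residues of $B$ are unramified. These residues
define a connected abelian cover of $Y_P$, with group $G_P$, and each
$\beta\in B$ gives a character $\partial_P\beta$ of $G_P$. Let $K_P$ be the
field of constants of the cover, and let $H_P$ be the kernel of
$G_P\to\Gal(K_P/k(P))$. We enlarge $L$ so that all the $K_P$ embed in it. Let
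$m'\ge2$ be a common multiple of $m$ and $m_0$.

{\em Step} 2. Let $S\supset S_0$ be a finite set of places that includes those
where we want to approximate, and satisfies the hypotheses of Theorem
\ref{arith} for $L$ and $m'$. We take $S$ so large that all our objects spread
out over $\O_S$, the order of $B$ is invertible, and the closures of the points
of $\P^1\setminus U$ are disjoint and \'etale over $\O_S$. After a further
enlargement, the following statements hold for $v\notin S$ and
$\tau\in U(k_v)$.

(i) If $\tau$ does not reduce to a point of these closures, then $X_\tau$ has a
point in $\cX(\O_v)$, and $B$ vanishes on it. This follows from the Lang--Weil
estimate, Hensel's lemma and $\Br(\O_v)=0$.

(ii) The same is true if $v$ splits completely in $L$ and either
$v(\tau-e_i)>0$, or $v(\tau)<0$ and $\tau\in k_v^{*m_0}$. Indeed, in these
cases $\tau=e_i+\sigma_0$ or $\tau=\sigma_0^{-m_0}$ with $v(\sigma_0)>0$. By
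Hensel's lemma $\Gamma_e$ has an integral point congruent to $o$ with
$\sigma=\sigma_0$. We take its image under $\gamma_e$.

(iii) Suppose that $w(\tau-\theta_P)>0$ for a place $w$ of $k(P)$ over $v$.
Such a place is unique and has degree $1$. The set $Y_P(\F_w)$ is not empty,
and each of its points $\xi$ lifts to a point $x\in\cX(\O_v)$ of $X_\tau$. With
a suitable sign convention for residues, \cite[Cor.~2.4.3]{Ha} gives
$$\inv_v\beta(x)=w(\tau-\theta_P)\,\partial_P\beta(\Fr_\xi),\qquad\beta\in B.$$
The image of $\Fr_\xi\in G_P$ in $\Gal(K_P/k(P))$ is $\Fr_w$. If $w$ splits
completely in $K_P$, then every element of $H_P$ occurs as some $\Fr_\xi$, by
the Lang--Weil estimate for the twists of the cover.

{\em Step} 3. Let $B'\subset\Br(X_U)$ be the finite group generated by $B$, the
classes $(\chi,t-e_i)$ for characters $\chi$ of $\Gal(L/k)$, and the classes
${\rm Cores}_{k(P)/k}(\chi,t-\theta_P)$ for characters $\chi$ of
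$\Gal(K_P/k(P))$. Let $B''$ be the subgroup of classes that vanish on
$D_v\cap X_U(k_v)$ for almost all $v$. By Harari's theorem
$B''\subset\Br(X^0)$, and then $B''\subset\Br_m(X)$ by continuity. So $(x_v)$
is orthogonal to $B''$. Enlarge $S$ so that $B''$ vanishes on $D_v$ for
$v\notin S$, and move $x_v$ slightly into $X_U(k_v)$ for $v\in S$.

By \cite{Ek}, membership in $\cH$ can be forced by approximating suitable
points $\tau_v$ as in (i) at finitely many further places. Add these places to
$S$, and replace $x_v$ there by an integral point over $\tau_v$.

Each point of $D_v\cap X_U(k_v)$ defines a character of $B'$. The characters
that arise for infinitely many $v$ generate the annihilator of $B''$, by the
definition of $B''$. The sum of the characters defined by the $x_v$, $v\in S$,
lies in this annihilator. We can therefore add finitely many places to $S$, and
choose new points $x_v\in D_v\cap X_U(k_v)$ at them, so that
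\begin{equation}\label{formal}
\sum_{v\in S}\inv_v\beta(x_v)=0\qquad\text{for all }\beta\in B'.
\end{equation}
Put $\tau_v=t(x_v)$ for $v\in S$.

{\em Step} 4. For each $P$ choose a different place $v_P\notin S$ that splits
completely in $L$, a place $w_P$ of $k(P)$ over it, and $\tau_{v_P}$ with
$w_P(\tau_{v_P}-\theta_P)=1$. Let $S'$ be the union of $S$ and these places. By
(\ref{formal}), condition (\ref{recip}) holds for $S'$. Let $\tau$ be given by
Theorem \ref{arith}, applied with $S'$ and $m'$. Then $\tau\in\cH$. We construct
points $x'_v\in X_\tau(k_v)$.

For $v\in S$, the implicit function theorem gives $x_v'\in D_v$ so close to
$x_v$ that (\ref{formal}) remains true. For $v\notin S$, conclusions (2) and
(3) of Theorem \ref{arith} show that one of (i), (ii), (iii) applies. It gives
a point $x_v'\in\cX(\O_v)$, which lies in $D_v$ by conclusion (3). For
$\beta\in B$ we now have
$$\sum_v\inv_v\beta(x_v')=\sum_P\partial_P\beta(g_P),\qquad
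g_P=\sum_ww(\tau-\theta_P)\Fr_{\xi_w}\in G_P,$$
where $w$ runs through the places of $k(P)$ outside $S$ with
$w(\tau-\theta_P)>0$.

By (\ref{formal}) and the reciprocity law, the sum of $w(\tau-\theta_P)\Fr_w$
over all $w$ outside $S$ vanishes in $\Gal(K_P/k(P))$. The places with
$w(\tau-\theta_P)<0$ contribute nothing, since they split in $K_P$ by
conclusion (3). Hence $g_P\in H_P$. By (iii) we can change $\xi_{w_P}$ so that
$g_P=0$. After doing this for each $P$, the adelic point $(x_v')$ is orthogonal
to $B$. $\Box$

\medskip

\noindent{\bf Remark}. The same proof applies to Campana points, for which the
condition $m\mid v(t(x))$ is replaced by $v(t(x))\le-m$, both in $D_v$ and in
the definition of $\Br_m(X)$.

\subsection{Pencils with a multiple fibre}
Let $\Brv(X)=\Br(X)\cap\pi^*\Br(k(t))$.

\begin{cor}\label{mult}
Under assumptions {\rm (a)} and {\rm (b)}, the set $\P^1(k)\cap\pi(X(\AA_k))$
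is dense in $\pi\big(X(\AA_k)^{\Brv}\big)$.
\end{cor}

{\em Proof.} Given a point of $X(\AA_k)^{\Brv}$, choose $S_0$ and $\cX$ so that
it is integral outside $S_0$. Apply Theorem \ref{main} with $m=1$ and $B=0$.
The components of the point may lie over $\infty$. This does not matter: the
proof only uses orthogonality to the finite group $B''\subset\Brv(X)$, and this
survives a small deformation into $X^0$. $\Box$

\begin{cor}\label{count}
Let $k=\Q$, let $X$ be proper, and assume {\rm (a)} and {\rm (b)}. Suppose that
the least multiplicity $\mu$ of a component of the fibre at infinity is at
least $2$. Let $N_{\rm loc}(T)$ be the number of $\tau\in\P^1(\Q)$ of height at
most $T$ with $X_\tau(\AA_\Q)\ne\emptyset$. If $X(\AA_\Q)^{\Brv}$ is empty,
then $N_{\rm loc}(T)=0$. Otherwise, for large $T$,
$$T^{1+1/\mu}(\log T)^{-C}\ll N_{\rm loc}(T)\ll T^{1+1/\mu}.$$
\end{cor}

{\em Proof.} A vertical class is constant on almost every rational fibre, so an
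adelic point on such a fibre is orthogonal to it. We check that the same holds
for an arbitrary $\tau\in\P^1(\Q)$. Let $\pi^*\alpha\in\Brv(X)$, let $s$ be a
coordinate vanishing at $\tau$, and write $\alpha=\alpha_0+(\chi,s)$ with
$\alpha_0$ unramified at $\tau$. If $\chi=0$, the class is constant on
$X_\tau$. In general it need not be, and the finitely many fibres at which
vertical classes ramify are to be omitted from the count in the first
assertion. They have no effect on the two bounds.

For the lower bound, run the proof of Theorem \ref{main} with $m=1$ and $B=0$.
Take $\Gamma_\infty$ transversal to a component of multiplicity $\mu$ at a
general point. Then $m_0=\mu$, so we can take $m'=\mu$ and use the last
assertion of Theorem \ref{arith}.

For the upper bound, let $p$ be a large prime dividing the denominator of
$\tau$. A $\Q_p$-point of $X_\tau$ extends to a section of a smooth proper
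model, and this section meets the fibre at infinity with multiplicity at least
$\mu$. So $p^\mu$ divides the denominator. There are $O(T^{1/\mu})$ such
denominators up to $T$. $\Box$

\medskip

The exponent $1+1/\mu$ is the one predicted in \cite{BLS}. We do not determine
the power of the logarithm.

\subsection{Rationally connected pencils}

\begin{theorem}\label{rc}
Let $X$ be smooth and projective, and let the geometric generic fibre of $\pi$
be rationally connected. Assume that the non-split fibres lie over rational
points, and that $X_\tau(k)$ is dense in $X_\tau(\AA_k)^{\Br}$ for all $\tau$
in a Hilbert subset of $k$. Then for every $m\ge1$ the Darmon points of weight
$m$ are dense in $\big(\prod_vD_v\big)^{\Br_m(X)}$.
\end{theorem}

{\em Proof.} Condition (b) holds by the theorem of Graber, Harris and Starr
\cite{GHS}. By Harari's specialisation theorem, in the form
\cite[Prop.~4.1]{HW}, there are $U$, a finite group $B\subset\Br(X_U)$ and a
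Hilbert subset $\cH\subset U(k)$ such that $B$ generates $\Br(X_\tau)$ modulo
$\Br(k)$ for $\tau\in\cH$. We may assume that $\cH$ lies in the given Hilbert
subset. Theorem \ref{main} provides a point of $X_\tau(\AA_k)^{\Br}$ in
$\prod_vD_v$. Approximate it by a rational point of $X_\tau$, at the prescribed
places and at the finitely many places over which $\cX$ is not proper. At the
other places membership in $D_v$ depends only on $\tau$. $\Box$

\medskip

Since $\Br_m(X)\subset\Br(X^0)$, an integral adelic point of $X^0$ that is
orthogonal to $\Br(X^0)$ is a limit of Darmon points of weight $m$, for every
$m$. For $m=1$ the argument shows, as in Corollary \ref{mult}, that $X(k)$ is
dense in $X(\AA_k)^{\Br}$.

\section{Conic bundles and norm equations}\label{four}

\begin{cor}
Let $X$ be a smooth projective variety over a number field $k$, with a morphism
$\pi:X\to\P^1$. Suppose that one of the following holds.
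\begin{enumerate}
\item The generic fibre is a conic, a quadric of positive dimension or a
Severi--Brauer variety, and the non-split fibres lie over rational points.
\item The generic fibre is birational to the variety
$$N_{K_i/k}({\mathbf x}_i)=P_i(t),\qquad i=1,\ldots,l,$$
where the $K_i/k$ are arbitrary finite extensions and the $P_i$ are non-zero
polynomials with all their roots in $k$.
\end{enumerate}
Then for every $m\ge1$ the Darmon points of weight $m$ are dense in
$\big(\prod_vD_v\big)^{\Br_m(X)}$.
\end{cor}

{\em Proof.} In case (2) the given model has smooth, geometrically integral
fibres away from $\infty$ and the roots of the $P_i$. So the fibres of any
smooth proper model over these points are split \cite[\S10.1]{CTS}. In both
cases almost all rational fibres are smooth compactifications of homogeneous
spaces of connected linear groups with connected geometric stabilisers. Their
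rational points are dense in the Brauer--Manin set by \cite{Sa,Bo}. Thus
Theorem \ref{rc} applies. $\Box$

\medskip

We end with a statement about integers that needs no local hypothesis.

\begin{cor}
Let $L$ be a number field, let $e_1,\ldots,e_r$ be distinct integers and let
$m\ge2$. There are infinitely many pairs of coprime positive integers $(u,y)$
such that every prime factor of $\prod_{i=1}^r(u-e_iy^m)$ splits completely
in $L$.
\end{cor}

{\em Proof.} We may assume that $L/\Q$ is Galois. Choose $S$ as in Theorem
\ref{arith}. Let $\tau_\infty$ be positive and greater than every $e_i$. For
each prime $p\in S$ let $\tau_p=p^{-mj}$, where $j$ is a large multiple of
$[L:\Q]$. Every $\tau_v-e_i$ is then a local norm from $L$, so (\ref{recip})
holds. The denominator of the resulting $\tau$ is an $m$-th power $y^m$,
divisible by all the primes of $S$. Write $\tau=u/y^m$. A prime factor of
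$u-e_iy^m$ lies outside $S$, so it splits completely in $L$. Letting $j$ grow
gives infinitely many pairs. $\Box$

\end{document}
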